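\documentclass[10pt,a4paper]{scrartcl}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}

\title{Jacobi polynomial moments from a polynomial with real zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Gawronski, Neuschel and Stivigny showed that certain Jacobi polynomials with varying parameters are the moments of compactly supported measures. These measures include the limit laws of the squared singular values of products of Ginibre and truncated unitary matrices. We give a short direct proof of their theorem. The moments are residues attached to a polynomial with real zeros, and a positive density can be written down along the curve on which the arguments of the linear factors add up to $\pi$. The proof needs no Riemann surface, no analytic continuation and no representation theorem.
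\end{abstract}

\noindent\textbf{Keywords:} Hausdorff moment problem; Jacobi polynomials; Fuss--Catalan distributions; Products of random matrices

\medskip
\noindent\textbf{Mathematics Subject Classification:} 44A60; 33C45, 60B20, 46L54

\section{Introduction}

When a fixed number of large independent random matrices are multiplied, the squared singular values of the product often follow a deterministic law with explicit moments. For $r$ complex Ginibre matrices this is the Fuss--Catalan distribution $FC_r$, whose moments are $\frac{1}{rn+1}\binom{rn+n}{n}$; see \cite{PZ}. If $s$ of the factors are replaced by half-size truncations of Haar unitary matrices, the law becomes the free multiplicative convolution
\begin{equation}\label{eq:conv}
FC_{r-s}\boxtimes R_{1,\frac12}^{\boxtimes s},
\end{equation}
where the Raney distribution $R_{1,\frac12}$ is the arcsine law on $[0,1]$.

Gawronski, Neuschel and Stivigny \cite{GNS} placed these laws in a family with an additional parameter $a>0$. For integers $0\le s<r$ they set $J_{r,s,a}(0):=a$ and
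\begin{equation}\label{eq:J}
J_{r,s,a}(n):=\frac an\left(\frac{a^r}{(1+a)^s}\right)^{n}
P_{n-1}^{(rn+1,\;-(r+1-s)n-1)}\left(\frac{1-a}{1+a}\right),\qquad n\ge1,
\end{equation}
where $P_m^{(\alpha,\beta)}$ is the Jacobi polynomial of \cite{Szego}. With
\begin{align}
w^*&:=\frac{a(r+1-s)-r+\sqrt{(a(r+1-s)-r)^2+4a(r+1)(r-s)}}{2(r-s)},\label{eq:wstar}\\
x^*&:=\frac{(r+1)(w^*)^r}{(w^*+1)^{s-1}\bigl((s+1)w^*-as+1\bigr)},\label{eq:xstar}
\end{align}
their main result is as follows.

\begin{theorem}\label{thm:main}
For all integers $0\le s<r$ and every $a>0$, exactly one positive measure $J_{r,s,a}$ on $[0,x^*]$ satisfies
\[
\int x^n\,dJ_{r,s,a}(x)=J_{r,s,a}(n),\qquad n=0,1,2,\ldots
\]
Its total mass is $a$, and it has a density that is continuous and strictly positive on $(0,x^*)$.
\end{theorem}

The proof in \cite{GNS}, which also gives the assertion about the density, starts from the equation
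\begin{equation}\label{eq:alg}
w^{r+1}=x(w-a)(w+1)^s.
\end{equation}
One solution is expanded at infinity by Lagrange inversion and continued to $\mathbb C\setminus[0,x^*]$ through a study of the branch points. The density is the jump of $w/x$ across the cut, and a winding number argument determines its sign.

Two other methods are available. For $a=1$ one may start from \eqref{eq:conv} and rely on the theory of free convolution; Neuschel \cite{N2} went on to find contour integral formulas for these densities. One may also use Pick functions, as Liu and Pego \cite{LP} did for the Raney numbers. The shortest argument of this kind that we know is the criterion of Liszewska and M{\l}otkowski \cite{LM,M2} for inverses of rational functions with real critical values. Applied to $v(1+\frac{a}{1+a}v)^s(1+v)^{-r-1}$, it shows that the shifted sequence $J_{r,s,a}(n+1)$ is positive definite. This route still requires Lagrange inversion, analytic continuation of the inverse and Nevanlinna's representation theorem. The support, the moment of order zero and the density must then be treated separately.

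In Section~\ref{sec:moments} we prove Theorem~\ref{thm:main} without constructing any branch of \eqref{eq:alg}. In the variable $u=1/w$ the equation reads $p(u)=1/x$, where
\begin{equation}\label{eq:p}
p(u):=u^{r-s}(1+u)^s(1-au)
\end{equation}
has only real zeros. Consequently, every horizontal line in the upper half-plane contains exactly one point at which the arguments of the linear factors add up to $\pi$. These points form a curve along which we define a density that is visibly positive, and one partial fraction decomposition gives all its moments. Apart from the explicit sum for $P_m^{(\alpha,\beta)}$, we use only elementary calculus, the implicit function theorem and, for uniqueness, the Weierstrass approximation theorem.

The ingredients have precedents. Parametrizing the spectral variable along a curve is the method of Biane \cite{Biane}, Haagerup and M\"oller \cite{HM} and Neuschel \cite{N1} for the Fuss--Catalan laws; it was extended in \cite{FL,N2}. Shapiro and \v{S}tampach \cite{SS} compute moments on a contour along which a Toeplitz symbol is real. Forg\'acs and Tran \cite{FT} use curves defined by a sum of angles at real zeros, together with a monotonicity property, to locate zeros of polynomials. Our contribution is to see that, after the substitution $u=1/w$, such a curve proves the whole of Theorem~\ref{thm:main} for all parameters at once.

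In Section~\ref{sec:rmt} we recover the identification of $J_{r,s,1}$ with \eqref{eq:conv}, and we note that the proof also covers the case $r=s$, which was raised as a question in \cite{GNS}.

\section{The moment problem for Jacobi polynomials}\label{sec:moments}

Let $c_0=1/a$ and $c_1,\ldots,c_r\in\{0,-1\}$ be the zeros of $p$, listed with multiplicity. At least one of them is $0$, because $s<r$. We write
\[
L(u):=\frac{p'(u)}{p(u)}=\sum_{j=0}^r\frac1{u-c_j},\qquad
f_n(u):=\frac{p'(u)}{u\,p(u)^{n+1}}.
\]
Two computations express the data of Theorem~\ref{thm:main} in terms of $p$.

\begin{lemma}\label{lem:res}
For every $n\ge0$ we have $J_{r,s,a}(n)=\Res_{u=1/a}f_n(u)$.
\end{lemma}

\begin{proof}
Since $f_0=L/u$, the residue is $a$ for $n=0$. For $n\ge1$ the function $f_n$ differs from $-1/(nu^2p^n)$ by the derivative of $-1/(nup^n)$, so the two have the same residue. Put $\delta=1/(1+a)$ and $u=(1-h)/a$. Then $p(u)=a^{-r}(1+a)^s\,h(1-h)^{r-s}(1-\delta h)^s$, and hence
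\[
\Res_{u=1/a}f_n(u)=\frac an\left(\frac{a^r}{(1+a)^s}\right)^n[h^{n-1}]\,(1-h)^{-(r-s)n-2}(1-\delta h)^{-sn},
\]
where $[h^m]$ extracts the coefficient of $h^m$. The explicit sum for the Jacobi polynomials \cite[(4.21.2) and (4.1.3)]{Szego}, valid for all $\alpha,\beta$, reads
\begin{align*}
P_m^{(\alpha,\beta)}(2\delta-1)&=(-1)^m\sum_{k=0}^m\binom{m+\beta}{m-k}\binom{-m-\alpha-\beta-1}{k}\delta^k\\
&=[h^m]\,(1-h)^{m+\beta}(1-\delta h)^{-m-\alpha-\beta-1}.
\end{align*}
Taking $m=n-1$, $\alpha=rn+1$ and $\beta=-(r+1-s)n-1$ gives \eqref{eq:J}.
\end{proof}

\begin{lemma}\label{lem:edge}
The function $L$ is strictly decreasing on $(0,1/a)$ and has a zero $u^*$ there. Moreover, $p(u^*)=1/x^*$.
\end{lemma}

\begin{proof}
Every term of $L$ decreases on $(0,1/a)$, and $L$ runs from $+\infty$ to $-\infty$. This gives $u^*$. Differentiating $p(1/w)=(w-a)(w+1)^s/w^{r+1}$, we find that $w=1/u^*$ satisfies
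\begin{equation}\label{eq:crit}
(r+1)(w-a)(w+1)=w\bigl((s+1)w-as+1\bigr).
\end{equation}
This is the quadratic equation $(r-s)w^2-(a(r+1-s)-r)w-a(r+1)=0$, whose only positive root is $w^*$. Inserting \eqref{eq:crit} into \eqref{eq:xstar} yields $x^*=1/p(1/w^*)=1/p(u^*)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition~\ref{prop:curve} below provides a $C^1$ curve $\gamma(y)=t(y)+iy$, $y>0$, starting at $u^*$, such that $X(y):=1/p(\gamma(y))$ is a decreasing diffeomorphism of $(0,\infty)$ onto $(0,x^*)$. We define a continuous function $\rho$ on $(0,x^*)$ by
\begin{equation}\label{eq:rho}
\rho(X(y)):=-\frac{1}{\pi X(y)}\im\frac1{\gamma(y)}=\frac{y}{\pi X(y)\,|\gamma(y)|^2}>0.
\end{equation}
The quantity $-X^{n-1}X'=p'(\gamma)\gamma'/p(\gamma)^{n+1}$ is real. So, for every $n\ge0$, the substitution $x=X(y)$ gives
\begin{equation}\label{eq:int}
\int_0^{x^*}x^n\rho(x)\,dx=-\frac1\pi\int_0^\infty\im\bigl(f_n(\gamma(y))\,\gamma'(y)\bigr)\,dy.
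\end{equation}

The rational function $f_n$ has real coefficients, its poles lie in $\{1/a,0,-1\}$, and it is $O(u^{-2})$ at infinity. By partial fractions, it has a primitive in the upper half-plane of the form
\[
\Phi(u)=Q(u)+A\log(u-1/a)+B\log u+C\log(u+1).
\]
Here the logarithms are principal, $Q$ is a real rational function with $Q(\infty)=0$ whose poles are among those of $f_n$, and the residues $A,B,C$ are real with $A+B+C=0$. It follows that $\Phi(\gamma(y))\to0$ as $y\to\infty$. As $y\to0$ we have $\gamma(y)\to u^*\in(0,1/a)$, and therefore $\im\Phi(\gamma(y))\to\pi A$. Thus \eqref{eq:int} equals $A$, which is $J_{r,s,a}(n)$ by Lemma~\ref{lem:res}.

The measure $\rho(x)\,dx$ therefore has the required moments, and $n=0$ shows that its mass is $a$. It is unique because the polynomials are dense in $C[0,x^*]$.
\end{proof}

It remains to construct the curve.

\begin{proposition}\label{prop:curve}
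There is a real $C^1$ function $t$ on $(0,\infty)$ such that $\gamma(y):=t(y)+iy$ tends to $u^*$ as $y\to0$, and such that $y\mapsto p(\gamma(y))$ is real, has positive derivative and maps $(0,\infty)$ onto $(1/x^*,\infty)$.
\end{proposition}

\begin{proof}
For $u=t+iy$ with $y>0$ let
\[
\theta(t,y):=\sum_{j=0}^r\arg(u-c_j)=\im\sum_{j=0}^r\log(u-c_j),
\]
with each argument in $(0,\pi)$. Since the $c_j$ are real,
\[
\partial_t\theta=\im L(u)<0,\qquad \partial_y\theta=\re L(u).
\]
For fixed $y$, the function $\theta$ decreases from $(r+1)\pi$ to $0$ as $t$ runs through $\mathbb R$. Hence $\theta(t,y)=\pi$ has exactly one solution $t=t(y)$, and at that point
\[
p(\gamma(y))=-a\prod_{j=0}^r(\gamma(y)-c_j)=a\prod_{j=0}^r|\gamma(y)-c_j|\ge ay^{r+1}.
\]
By the implicit function theorem, $t$ is $C^1$ and $t'=-\re L/\im L$, with $L$ evaluated at $\gamma(y)$. Thus $\gamma'=-\overline L/\im L$ and
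\[
\frac{d}{dy}\log p(\gamma(y))=L\,\gamma'=-\frac{|L|^2}{\im L}>0.
\]

Finally, for fixed $t\in(0,1/a)$ we have
\[
\theta(t,y)=\pi+\sum_{j=0}^r\arctan\frac{y}{t-c_j}=\pi+yL(t)+o(y),\qquad y\to0.
\]
Let $\varepsilon>0$ be small. Lemma~\ref{lem:edge} gives $L(u^*-\varepsilon)>0>L(u^*+\varepsilon)$. For all small $y$ we therefore have $\theta(u^*-\varepsilon,y)>\pi>\theta(u^*+\varepsilon,y)$, that is, $|t(y)-u^*|<\varepsilon$. So $\gamma(y)\to u^*$, and $p(\gamma(y))$ increases from $p(u^*)=1/x^*$ to $\infty$.
\end{proof}

\begin{remark}
For $(r,s,a)=(1,0,1)$ the curve is the half-line $\gamma(y)=\frac12+iy$. Then $1/X(y)=\frac14+y^2$, and \eqref{eq:rho} is the Marchenko--Pastur density $\frac1\pi\sqrt{1/x-1/4}$. For $s=0$, $a=1$ and general $r$, the triangle with vertices $0$, $1$, $\gamma(y)$ has angles $\varphi$ at $0$ and $r\varphi$ at $1$. The law of sines turns \eqref{eq:rho} into the known parametrization \cite{Biane,HM,N1}
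\[
x=\frac{\sin^{r+1}(r+1)\varphi}{\sin\varphi\,\sin^r r\varphi},\qquad
\rho(x)=\frac{\sin^2\varphi\,\sin^{r-1}r\varphi}{\pi\sin^r(r+1)\varphi},\qquad 0<\varphi<\frac{\pi}{r+1}.
\]
\end{remark}

\section{Application to products of random matrices}\label{sec:rmt}

The random matrix application in \cite{GNS} uses equation \eqref{eq:alg} as well as Theorem~\ref{thm:main}. We show that this equation also follows from Lemma~\ref{lem:res}.

\subsection{The $S$-transform}

Let $\mu\ne\delta_0$ be a compactly supported probability measure on $[0,\infty)$, and let $\chi_\mu$ be the local inverse at $0$ of $\psi_\mu(z):=\sum_{n\ge1}z^n\int x^n\,d\mu(x)$. The $S$-transform is
\[
S_\mu(z):=\frac{1+z}{z}\,\chi_\mu(z).
\]
It determines $\mu$ and satisfies $S_{\mu\boxtimes\nu}=S_\mu S_\nu$; see \cite{VDN}. We need the two examples \cite[Proposition 4.3]{M1}
\begin{equation}\label{eq:S}
S_{FC_k}(z)=\frac1{(1+z)^k},\qquad S_{R_{1,1/2}}(z)=\frac{2+z}{1+z}.
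\end{equation}

\subsection{Ginibre and truncated unitary factors}

Consider a product $Y=G_r\cdots G_{s+1}T_s\cdots T_1$ of independent matrices, the $j$-th of size $(N+\nu_j)\times(N+\nu_{j-1})$, with $\nu_0=0$ and $\nu_j\ge0$ fixed. The $G_j$ are standard complex Ginibre matrices. Each $T_j$ is a corner of a Haar unitary matrix of size $l_j$, with $l_j-2N\ge\nu_j+\nu_{j-1}$ fixed. As $N\to\infty$, the empirical eigenvalue distribution of $N^{s-r}Y^*Y$ converges weakly, almost surely, to \eqref{eq:conv}. This is a consequence of asymptotic freeness and does not involve the moment problem, so we refer to \cite[Section 3.2]{GNS} for it. The limit is identified as follows.

\begin{theorem}
For $0\le s<r$ we have $J_{r,s,1}=FC_{r-s}\boxtimes R_{1,\frac12}^{\boxtimes s}$.
\end{theorem}

\begin{proof}
Let $K$ be a small circle around $1/a$ and let $|z|<\min_K|p|$. By Rouch\'e's theorem, $p-z$ has exactly one zero $u(z)$ inside $K$. Lemma~\ref{lem:res} and the geometric series give
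\[
M(z):=\sum_{n=0}^\infty J_{r,s,a}(n)z^n=\frac1{2\pi i}\oint_K\frac{p'(u)}{u\,(p(u)-z)}\,du=\frac1{u(z)}.
\]
Hence $p(1/M(z))=z$, which is \eqref{eq:alg} with $w=M(z)$ and $x=1/z$. For $a=1$ and $\mu=J_{r,s,1}$ we have $M=1+\psi_\mu$, so
\[
\chi_\mu(z)=p\Bigl(\frac1{1+z}\Bigr)=\frac{z(2+z)^s}{(1+z)^{r+1}},\qquad
S_\mu(z)=\frac1{(1+z)^{r-s}}\left(\frac{2+z}{1+z}\right)^s.
\]
Comparison with \eqref{eq:S} completes the proof.
\end{proof}

\begin{remark}
The argument of Section~\ref{sec:moments} also applies when $s=r\ge1$. Lemma~\ref{lem:res} is unchanged. The gap between the two zeros of $p$ is now $(-1,1/a)$, and $L$ vanishes there at $u^*=\frac{r-a}{a(r+1)}$. Proposition~\ref{prop:curve} holds with this interval and with
\[
x^*:=\frac1{p(u^*)}=\frac{a^r}{r^r}\left(\frac{r+1}{a+1}\right)^{r+1}.
\]
At the origin, $f_n$ has at most a simple pole, with residue $B=p'(0)=r-a$ for every $n$. If $a\le r$, then either $u^*>0$ or this pole is absent, and \eqref{eq:int} equals $A$ as before. If $a>r$, then $u^*<0$ and \eqref{eq:int} equals $A+B$. The numbers $J_{r,r,a}(n)$ are therefore the moments of $\rho(x)\,dx$ plus a point mass of size $\max\{a-r,0\}$ at $x=1$. For $a=1$ the density is known; see \cite{N2}, where it is attributed to Forrester and Wang.
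\end{remark}

\end{document}
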